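\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\allowdisplaybreaks

\newcommand{\DD}{\mathscr{D}}
\newcommand{\HD}{\mathscr{H}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\tU}{\widetilde U}
\newcommand{\act}{\mathbin{\triangleright}}
\newcommand{\eval}[2]{\langle#1,#2\rangle}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathop{\mathrm{Rep}}}
\newcommand{\YD}[1]{{}^{#1}_{#1}\mathscr{YD}}
\newcommand{\Ures}{\overline{\mathscr{U}}_{\q}s\ell(2)}
\newcommand{\Hres}{\overline{\mathscr{H}}_{\q}s\ell(2)}
\newcommand{\bref}[1]{\textbf{\textup{\ref{#1}}}}
\renewcommand{\geq}{\geqslant}
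\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\begin{document}

\title[Truncations of the Heisenberg double]{Truncations of the
  Heisenberg double and the logarithmic Kazhdan--Lusztig duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that the Heisenberg double of any Hopf pairing is a module
  algebra over the Drinfeld double, with no assumption on the
  antipodes.  For every finite-dimensional Hopf algebra $B$, we
  determine when the Heisenberg double can be truncated together with
  $\DD(B)$.  Each truncation is a simple module algebra on the regular
  representation.  This gives the module algebra
  $\mathfrak{h}_{p,p'}$ that Semikhatov expected for the $(p,p')$
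  logarithmic models.  We then consider the braided categories that
  occur in the logarithmic Kazhdan--Lusztig duality for a simple Lie
  algebra.  Their regular object is a simple haploid algebra precisely
  in the types $A_{2n}$, $B_{4n}$, $D_{4n}$, $E_6$, $E_8$, $F_4$, and
  $G_2$.  In all other types, including that of the triplet algebra,
  the Heisenberg double gives an algebra on the even part of the
  regular object, and no simple haploid algebra has an odd part.
\end{abstract}

\maketitle

\section{Introduction}
The quantum groups first associated with logarithmic conformal field
theories were obtained from the Drinfeld double $\DD(B)$ of a Hopf
algebra $B$ of screenings, by setting a central group-like element
equal to unity and passing to a subalgebra~\cite{FGST,FGST-q}.
Semikhatov~\cite{S-H} proposed that the fields of the theory correspond
to the Heisenberg double $\HD(B^*)=B^*\#B$.  His main theorem is that
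$\HD(B^*)$ is a $\DD(B)$-module algebra if the antipode of $B$ is
bijective.  For a Taft algebra $B$, he truncated the two doubles
simultaneously and obtained a module algebra $\Hres$ over the
restricted quantum group $\Ures$, isomorphic to the regular
representation.  He also asked for such a truncation in the case of the
quantum group $\mathfrak{g}_{p,p'}$ of the $(p,p')$ models.

The action was later shown to be part of a braided commutative
Yetter--Drinfeld structure~\cite{S-YD}, and this was extended to
regular multiplier Hopf algebras~\cite{YZC}.  Braided versions of the
two doubles and of their module algebras were studied
in~\cite{La,LW}, and Heisenberg doubles of quasi-Hopf algebras
in~\cite{P,Ota}.  These works assume invertible antipodes, and we know
of no general treatment of the truncation.  Meanwhile, the quantum
group side of the duality has been revised.  The category of
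$\Ures$-modules is in general not braided~\cite{KS}, and the category
that is actually equivalent to the modules of the triplet algebra
involves a nontrivial associator~\cite{GR,CGR,GN,CLR}.  Its
higher-rank analogues were constructed in~\cite{GLO,N1,N2}.

We improve the theorem of~\cite{S-H} in three steps.  First, we remove
its hypothesis: \textit{the Heisenberg double of an arbitrary Hopf
  pairing is a module algebra over the Drinfeld double}
(Theorem~\bref{thm:any}).

Second, we extend it from $\DD(B)$ to the subquotients of $\DD(B)$, for
every finite-dimensional $B$.  A criterion valid for all Hopf
subquotients is given in~\bref{prop:gauge}.  It becomes explicit for a
subquotient $\tU/(Z)$, where $Z$ is a group of central group-like
elements and $\tU$ is a Hopf subalgebra containing $Z$.  We define a
subgroup $Y\subset Z$ and prove that \textit{the Heisenberg double can
  be truncated if and only if $|Y|=\dim\DD(B)/\dim\tU$}
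(Theorem~\bref{thm:trunc}).  The truncation is then a sum of matrix
algebras of known size and a free module of rank one.  This answers the
question about $\mathfrak{g}_{p,p'}$ affirmatively.

Third, we find what remains of the construction when the associator is
taken into account (Theorem~\bref{thm:assoc}).  For a simple Lie
algebra $\mathfrak{g}$ and the lattice data of the $(p,1)$-type models,
\textit{a simple haploid algebra on the regular object exists if and
  only if $\mathfrak{g}$ is of type $A_{2n}$, $B_{4n}$, $D_{4n}$,
  $E_6$, $E_8$, $F_4$, or $G_2$}, independently of $p$.  These are also
exactly the cases where the category comes from an ordinary Hopf
algebra.  Other roots of unity are treated as well.  For $s\ell(2)$,
the need for an associator is familiar from the papers cited above, and
some other doubles of quasi-Hopf algebras were shown not to be twists
of Hopf algebras in~\cite{LVZ}.  The restriction that we obtain on all
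simple haploid algebras and the list of types appear to be new.

The three steps occupy Secs.~\ref{sec:any}, \ref{sec:trunc},
and~\ref{sec:assoc}.  Appendix~\ref{app:double} fixes the conventions
for the Drinfeld double, and Appendix~\ref{app:lattice} contains a
calculation with weight lattices.

\section{The Heisenberg double as a module algebra}\label{sec:any}

\subsection{}
Let $A$ and $B$ be Hopf algebras over a field, with a possibly
degenerate Hopf pairing $\eval{\;}{\;}$.  For example, $A$ may be the
finite dual of $B$.  We write $\Delta(h)=h'\otimes h''$ and let $S$
denote both antipodes, which need not be bijective~\cite{T}.  The
Heisenberg double $\HD=A\#B$ is $A\otimes B$ as a vector space.  It
contains $A$ and $B$ as subalgebras, and
\begin{equation}\label{H-rel}
  m\mu=\mu'\eval{\mu''}{m'}m'',\qquad \mu\in A,\quad m\in B.
\end{equation}
Let $\bar\mu$ be the element $\mu$ regarded in $A^{\mathrm{op}}$.  The
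Drinfeld double $\DD(A,B)$ is the bialgebra generated by the
subbialgebras $A^{\mathrm{op}}$ and $B$ with the relations
\begin{equation}\label{D-rel}
  \eval{\mu'}{m'}\,m''\bar\mu''=\eval{\mu''}{m''}\,\bar\mu'm'.
\end{equation}
It is $A^{\mathrm{op}}\otimes B$ as a coalgebra, and it reduces to the
usual double for bijective antipodes (see Appendix~\ref{app:double}).

\begin{Thm}\label{thm:any}
  For any Hopf pairing, the formulas
  \begin{equation}\label{action}
    m\act x=m'xS(m''),\qquad \bar\mu\act x=S(\mu')x\mu'',
    \qquad x\in\HD,
  \end{equation}
  make $\HD$ into a $\DD(A,B)$-module algebra.
\end{Thm}

\begin{proof}
  The formulas define module algebra structures over $B$ and over
  $A^{\mathrm{op}}$, because they are a left and a right adjoint
  action.  It remains to check~\eqref{D-rel}.  From~\eqref{H-rel},
  \begin{equation*}
    mS(\mu)=\eval{S(\mu')}{m'}S(\mu'')m'',\qquad
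    S(m)\mu=\mu'S(m')\eval{\mu''}{S(m'')}.
  \end{equation*}
  By the antipode axioms, these imply
  \begin{equation}\label{two-ids}
    \eval{\mu'}{m'}\,m''S(\mu'')=S(\mu)m,\qquad
    S(m')\mu'\,\eval{\mu''}{m''}=\mu S(m).
  \end{equation}
  The left- and right-hand sides of~\eqref{D-rel} send $x$ to
  \begin{equation*}
    \eval{\mu'}{m'}\,m''S(\mu'')\,x\,\mu'''S(m''')
    \quad\text{and}\quad
    S(\mu')m'\,x\,S(m'')\mu''\,\eval{\mu'''}{m'''},
  \end{equation*}
  respectively.  By~\eqref{two-ids}, both are equal to
  $S(\mu')m'\,x\,\mu''S(m'')$.
\end{proof}

\subsection{Remark}
On the subalgebras $A$ and $B$ of $\HD$, the action is
\begin{equation*}
  m\act\beta=\beta'\eval{\beta''}{m},\quad
  \bar\mu\act\beta=S(\mu')\beta\mu'',\quad
  m\act b=m'bS(m''),\quad
  \bar\mu\act b=\eval{\mu}{b'}b''.
\end{equation*}
For bijective antipodes, this is the action in~\cite{S-H}, with
$\bar\mu$ identified with $S(\mu)\otimes1$.  Its expression as a
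two-sided multiplication is due to~\cite{S-YD}.  The choice of the
generators $\bar\mu$ is what eliminates $S^{-1}$.

\subsection{}\label{sec:iota}
From now on, the field is $\oC$, $B$ is finite-dimensional, and
$A=B^*$.  We write $\DD=\DD(B)$ and $\HD=\HD(B^*)$.  Let $\{e_I\}$ and
$\{e^I\}$ be dual bases of $B$ and $B^*$.  The element
\begin{equation*}
  J=\sum_I\bar e^I\otimes e_I\in\DD\otimes\DD
\end{equation*}
is the inverse of $R_{21}$, where $R$ is the universal $R$-matrix.  We
also need the convolution-inverse linear maps
$\iota,\bar\iota:\DD\to\HD$ defined by $\iota(\bar\mu m)=S(\mu)m$ and
$\bar\iota(\bar\mu m)=S(m)\mu$.  The map $\iota$ is bijective, and
\begin{equation}\label{inner}
  d\act x=\iota(d')\,x\,\bar\iota(d''),\qquad
  \iota(d)\,x=(d'\act x)\,\iota(d'').
\end{equation}

That $\HD$ is a twist of $\DD^*$ by the $R$-matrix is a theorem of
Lu~\cite{Lu} (also see~\cite{P}).  We need a form of it in
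which~\eqref{action} becomes the regular action.

\begin{Prop}\label{prop:regular}
  There is a linear isomorphism $\Phi:\HD\to\DD^*$ such that
  \begin{equation}\label{Phi}
    \Phi(h\act x)(d)=\Phi(x)(dh),\qquad
    \Phi(xy)(d)=\bigl(\Phi(x)\otimes\Phi(y)\bigr)\bigl(J\Delta(d)\bigr).
  \end{equation}
\end{Prop}

\begin{proof}
  Let $\phi(\beta b)=\eval{\beta}{1}\varepsilon(b)$ and
  $\Phi(x)(d)=\phi(d\act x)$.  The first formula in~\eqref{Phi} is then
  clear.  We have $\phi(m\act x)=\phi(mx)$,
  $\phi(\bar\mu\act x)=\phi(x\mu)$, and
  $\phi(\alpha a\beta b)=\eval{\alpha}{1}\eval{\beta}{a}\varepsilon(b)$.
  Therefore,
  \begin{equation*}
    \phi(xy)=\sum_I\phi(xe^I)\,\phi(e_Iy)
    =\sum_I\phi(\bar e^I\act x)\,\phi(e_I\act y),
  \end{equation*}
  which gives the second formula.  Finally,
  \begin{equation*}
    \Phi(\beta b)(\bar\mu m)=\eval{\beta}{m'}\eval{\mu}{m''bS(m''')}.
  \end{equation*}
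  If both $\HD$ and $\DD^*$ are identified with $\End(B)$ as vector
  spaces, then $\Phi$ sends $f$ to $g(m)=m''f(m')S(m''')$.  It is
  bijective because $f(m)=S^{-1}(m''')g(m')m''$.
\end{proof}

\section{Truncations of the $(\DD(B),\HD(B^*))$ pair}\label{sec:trunc}

\subsection{Arbitrary subquotients}
Let $H=\DD/\mathfrak{I}$ be a quotient Hopf algebra and $U\subset H$ a
Hopf subalgebra.  The subspace
\begin{equation*}
  \HD_H=\{x\in\HD\mid\mathfrak{I}\act x=0\}
\end{equation*}
is an $H$-module algebra.  By~\eqref{Phi}, $\Phi$ identifies it with
$H^*$, and~\eqref{Phi} continues to hold with $d,h\in H$ and with $J$
replaced by its image.  A \textit{truncation of $\HD$ for $U$} is a
quotient of $\HD_H$ by a $U$-stable ideal that has the same dimension
as $U$.  This is how $\Hres$ is obtained in~\cite{S-H}.

\begin{lemma}\label{lemma:summand}
  Every nonzero quotient $Q$ of $\HD_H$ by a $U$-stable ideal contains
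  the regular $U$-module as a direct summand.  Hence a truncation is
  isomorphic to the regular $U$-module, has no nontrivial $U$-stable
  ideals, and has only constant invariants.
\end{lemma}

\begin{proof}
  We use the Galois map $\HD_H\otimes\HD_H\to\Hom(H,\HD_H)$, which
  sends $x\otimes y$ to $h\mapsto x(h\act y)$.  By~\eqref{Phi}, it is
  the transpose of the bijection
  $d\otimes h\mapsto J\Delta(d)(1\otimes h)$ of $H\otimes H$.  The
  induced map $Q\otimes Q\to\Hom(U,Q)$ is therefore surjective.  It is
  $U$-linear if $U$ acts on the second factor of $Q\otimes Q$ and by
  $(uf)(h)=f(hu)$ on $\Hom(U,Q)$.  Because $U$ is a Frobenius algebra,
  $\Hom(U,Q)$ is free of rank $\dim Q$.  Thus $U^{\oplus\dim Q}$ is a
  summand of $Q^{\oplus\dim Q}$, and the first claim follows from the
  Krull--Schmidt theorem.

  In particular, $\dim Q\geq\dim U$, so a truncation has no proper
  nonzero module algebra quotients.  Its invariants form a line because
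  the integrals in $U$ do.
\end{proof}

\begin{prop}\label{prop:gauge}
  A truncation for $U$ exists if and only if there is an invertible
  $x\in H$ with $(x^{-1}\otimes x^{-1})J\Delta(x)\in U\otimes U$.
\end{prop}

\begin{proof}
  By~\eqref{Phi}, the quotients in~\bref{lemma:summand} are the duals
  of the nonzero subspaces $C\subset H$ with $CU\subset C$ and
  $J\Delta(C)\subset C\otimes C$.  Given $x$ as in the statement, we
  take $C=xU$.  Conversely, for a truncation, $C$ is a free right
  $U$-module of rank one, so $C=xU$ for some $x$.  Then
  $J\Delta(xH)\subset xH\otimes xH$, and~\bref{lemma:summand} with
  $U=H$ gives $xH=H$.  Thus $x$ is invertible, and
  $J\Delta(x)\in xU\otimes xU$.
\end{proof}

\subsection{Central group-like elements}
The quotients used in conformal field theory are of a special kind, for
which we can say much more.  Let $Z$ be a group of central group-like
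elements of $\DD$, and let $\tU\subset\DD$ be any Hopf subalgebra
containing $Z$.  We set $H=\DD/(z-1\mid z\in Z)$ and let $U$ be the
image of $\tU$ in $H$.  Then $\dim H=\dim\DD/|Z|$ and
$\dim U=\dim\tU/|Z|$, and $\HD_H=\HD^Z$ is the subalgebra of
$Z$-invariants.

Each $z\in Z$ has the form $\chi\otimes g$ with group-like elements
$\chi\in B^*$ and $g\in B$.  We define $e_z\in\HD$ and a linear
functional $\tau_z$ on $\DD$ by
\begin{equation*}
  e_z=\iota(z)=\chi g,\qquad
  \tau_z(\mu\otimes m)=\eval{\mu}{g}\eval{\chi^{-1}}{m}.
\end{equation*}
By~\eqref{inner}, $z$ acts on $\HD$ as conjugation by $e_z$.

\begin{lemma}\label{lemma:conj}
  For all $d\in\DD$, we have
  $e_z\,\iota(d)\,e_z^{-1}=\iota(d')\,\tau_z(d'')$.
\end{lemma}

\begin{proof}
  By~\eqref{in-double}, the centrality of $z$ means that
  \begin{equation*}
    gmg^{-1}=\eval{\chi}{m'}m''\eval{\chi^{-1}}{m'''},\qquad
    \chi\,(g\rightharpoonup\mu\leftharpoonup g^{-1})\,\chi^{-1}=\mu.
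  \end{equation*}
  In $\HD$, relation~\eqref{H-rel} gives
  $\chi m\chi^{-1}=\eval{\chi^{-1}}{m'}m''$ and
  $g\mu g^{-1}=g\rightharpoonup\mu$.  Hence
  $e_zme_z^{-1}=m'\eval{\chi^{-1}}{m''}$ and
  $e_z\mu e_z^{-1}=\eval{\mu'}{g}\mu''$.  The product of these formulas
  is the claim, because $\iota(\mu\otimes m)=\mu m$ and $\DD$ is
  $B^{*\mathrm{cop}}\otimes B$ as a coalgebra.
\end{proof}

It follows that $Z$ acts on $\tU$ by $u\mapsto u'\tau_z(u'')$, and that
$e_ze_w=\tau_z(w)e_we_z$ for $z,w\in Z$.  We obtain the subgroups
$Y\subset Z_0\subset Z$, where
\begin{equation*}
  Y=\{z\mid\tau_z=\varepsilon\text{ on }\tU\},\qquad
  Z_0=\{z\mid\tau_z(w)=1\text{ for all }w\in Z\}.
\end{equation*}

\begin{Thm}\label{thm:trunc}
  Let $B$ be any finite-dimensional Hopf algebra, with $Z$ and $\tU$ as
  above, and set $r=\dim B/\sqrt{|Z|\,|Z_0|}$.
  \begin{enumerate}
  \item The $U$-module algebra $\HD^Z$ is a direct product of $|Y|$
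    module algebras without nontrivial $U$-stable ideals.  Each of them
    is isomorphic to $\Mat_r(\oC)^{\oplus|Z_0|/|Y|}$ as an algebra.
  \item We have $|Y|\leq\dim\DD/\dim\tU$, and a truncation for $U$
    exists if and only if equality holds.
  \item In that case, the truncations are exactly the $|Y|$ factors
    in~\textup{(1)}.  They are obtained by setting the $e_y$, $y\in Y$,
    equal to constants, and each is isomorphic to the regular
    $U$-module.
  \end{enumerate}
\end{Thm}

\begin{proof}
  We first describe the algebra $\HD^Z$.  For a subgroup $X\subset Z$,
  let $E_X$ be the span of the $e_z$ with $z\in X$.  Then $E_Z$ is a
  twisted group algebra of the abelian group $Z$.  It is semisimple,
  has the center $E_{Z_0}$, and has $|Z_0|$ simple modules, each of
  dimension $\sqrt{|Z|/|Z_0|}$.

  The algebra $\HD$ is isomorphic to $\End(V)$ with
  $\dim V=\dim B$ \cite[Sec.~9.4]{M}, and $\HD^Z$ is the commutant of
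  $E_Z$.  By~\bref{prop:regular} and the Nichols--Zoeller theorem,
  $\HD$ is a free $\oC Z$-module.  The trace of $z\neq1$ on $\HD$ is
  therefore zero.  This trace equals $|\mathrm{Tr}_V\,e_z|^2$ because
  $e_z$ has finite order.  So the character of the $E_Z$-module $V$ is
  proportional to the regular character, and every simple module occurs
  in $V$ with the multiplicity $r$.  Hence
  $\HD^Z\cong\Mat_r(\oC)^{\oplus|Z_0|}$, with the center $E_{Z_0}$.

  Every ideal $I$ of $\HD^Z$ is generated by a central idempotent
  $\pi$.  If $\pi$ is $U$-invariant, then $I$ is stable.  Conversely,
  if $I$ is stable, then $u\act\pi\in I$ and
  \begin{equation*}
    u\act\pi=(u\act\pi)\pi
    =u'\act\bigl(\pi\,(S(u'')\act\pi)\bigr)
    =u'\act(S(u'')\act\pi)=\varepsilon(u)\pi.
  \end{equation*}
  Thus we must find the invariants in $E_{Z_0}$.

  By~\eqref{inner}, an element is $\tU$-invariant if and only if it
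  commutes with $\iota(\tU)$.  In particular, $E_Y$ consists of
  invariants by~\bref{lemma:conj}.  Conversely, let $c=\sum_zc_ze_z$ be
  invariant.  We decompose $\tU=\bigoplus_\psi\tU_\psi$ into the
  eigenspaces of the $Z$ action $u\mapsto u'\tau_z(u'')$.  For
  $u\in\tU_\psi$,
  \begin{equation*}
    0=c\,\iota(u)-\iota(u)\,c=\iota(u)\,c^\psi,\qquad
    c^\psi=\sum_z c_z(\psi(z)-1)e_z.
  \end{equation*}
  Since $\Delta(\tU_\psi)\subset\tU\otimes\tU_\psi$, it follows that
  $\varepsilon(u)c^\psi=\bar\iota(u')\iota(u'')c^\psi=0$.  The counit
  does not vanish on a nonzero left coideal, and hence $c^\psi=0$
  whenever $\tU_\psi\neq0$.  Thus $c_z\neq0$ implies that $z$ acts
  trivially on $\tU$, that is, $z\in Y$.

  The invariant part of the center is therefore
  $E_Y\cong\oC^{\oplus|Y|}$.  As $E_{Z_0}$ is free over $E_Y$, each
  primitive idempotent of $E_Y$ is a sum of $|Z_0|/|Y|$ primitive
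  idempotents of $E_{Z_0}$.  This proves~(1).  Every module algebra
  quotient of $\HD^Z$ is a product of some of these factors, and each
  factor has the dimension $\dim H/|Y|$.  Now (2) and~(3) follow
  from~\bref{lemma:summand}.
\end{proof}

\subsection{The $(\mathfrak{g}_{p,p'},\mathfrak{h}_{p,p'})$ pair}
For coprime $p$ and $p'$, set $n=2pp'$ and $\q=e^{i\pi/n}$.  The Hopf
algebra $B$ of~\cite[Sec.~2.1]{FGST-q} has the dimension $n^2$.  It is
generated by a group-like element $k$ of order $2n$ and commuting
elements $e_+$ and $f_-$, with $e_+^p=f_-^{p'}=0$ and
\begin{alignat*}{2}
  ke_+k^{-1}&=\q^{2p'}e_+,&\qquad
  \Delta(e_+)&=e_+\otimes1+k^{2p'}\otimes e_+,\\
  kf_-k^{-1}&=\q^{-2p}f_-,&
  \Delta(f_-)&=f_-\otimes1+k^{-2p}\otimes f_-.
\end{alignat*}
The dual $B^*$ is generated by the character $\varkappa$ with
$\eval{\varkappa}{k}=\q$ and by elements $f_+$ and $e_-$ that vanish on
the powers of $k$.  The element $\varkappa\otimes k$ generates a central
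group $Z$ of order $2n$.  Let $\tU$ be the Hopf subalgebra generated by
$Z$, $k^2$, $e_\pm$, and $f_\pm$.  By~\cite{FGST-q}, $U$ is
$\mathfrak{g}_{p,p'}$ and has the dimension $2(pp')^3$.  Hence
$\dim\DD/\dim\tU=2$.

Consider $y=\varkappa^n\otimes k^n$.  The elements $k^n$ and
$\varkappa^n$ are central in $B$ and $B^*$, respectively, so
\eqref{in-double} shows that $\tau_y$ is a character of $\DD$.  It
takes the value $-1$ on $k$ and $\varkappa$, and vanishes on $e_\pm$
and $f_\pm$.  It thus agrees with $\varepsilon$ on the generators of
$\tU$.  Therefore, $Y=\{1,y\}$, and the condition
in~\bref{thm:trunc} holds.  Because $Z$ is cyclic, $Z_0=Z$ and $r=pp'$.
We conclude that \textit{the truncation exists and is the
  $\mathfrak{g}_{p,p'}$-module algebra}
\begin{equation*}
  \mathfrak{h}_{p,p'}\cong
  \Mat_{pp'}\bigl(\oC[\lambda]/(\lambda^{2pp'}-1)\bigr),
\end{equation*}
where $\lambda$ is a scalar multiple of $\varkappa\#k$.  As a module,
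it is the sum of all indecomposable projective modules, each repeated
as many times as the dimension of its simple quotient.

The same calculation for the Taft algebra of~\cite{S-H} gives $\Hres$
and its decomposition into projective modules.  On the other hand, if
$\tU$ in that example is the Borel subalgebra generated by $E$, $k$,
and $\varkappa$, then $Y$ is trivial and no truncation exists.

\section{The Heisenberg double in the presence of an
  associator}\label{sec:assoc}

\subsection{}\label{sec:setting}
Let $\sq$ be a $\oC^\times$-valued quadratic form on a finite abelian
group $\Gamma$.  It determines, up to equivalence, a braided category
$\cV$ of finite-dimensional $\Gamma$-graded vector spaces in which the
line $\oC_x$ of degree $x$ has the self-braiding $\sq(x)$
\cite[Sec.~8.4]{EGNO}.  We call $x\in\Gamma$ \textit{anomalous} if
$\sq(x)^{\operatorname{ord}x}\neq1$.

If the associator is a coboundary on a subgroup, then $\sq(x)=b(x,x)$
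on that subgroup for a bicharacter $b$, so it contains no anomalous
elements.  Conversely, if a subgroup $\bigoplus_i\langle x_i\rangle$
has no anomalous elements, then such a $b$ is defined by
$b(x_i,x_i)=\sq(x_i)$ and, for $i<j$, by
$b(x_i,x_j)=\sq(x_i+x_j)/(\sq(x_i)\sq(x_j))$ and $b(x_j,x_i)=1$.

Let $N=\bigoplus_{j=0}^{\ell}N_j$, with $N_0=\oC$, be a graded Hopf
algebra in $\cV$, for example, a finite-dimensional Nichols algebra of
screenings.  The category relevant to the duality is the category
\begin{equation*}
  \cC=\YD{N}(\cV)
\end{equation*}
of Yetter--Drinfeld $N$-modules in $\cV$~\cite{B,GLO,CLR}.  We make the
following assumption, which is verified for all simple Lie algebras
in~\bref{prop:types}:
\begin{itemize}
\item[$(*)$] the nonanomalous elements form a subgroup $\Gamma_0$ of
  index at most $2$, and all $\Gamma$-degrees of $N$ lie in $\Gamma_0$.
\end{itemize}
Every object of $\cC$ then splits into an \textit{even} part, with
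degrees in $\Gamma_0$, and an \textit{odd} part, with anomalous
degrees.  The even objects form a tensor subcategory $\cC_0$.

The \textit{regular object} is $\bigoplus_X(\dim X)P(X)$, where $X$
ranges over the simple objects and $P(X)$ is the projective cover.  An
algebra $\cA$ in $\cC$ is \textit{simple} if it has exactly two ideals
in $\cC$, and \textit{haploid} if $\dim\Hom(\mathbf{1},\cA)=1$.
By~\bref{lemma:summand}, a truncated Heisenberg double is simple,
haploid, and regular.  We ask whether $\cC$ contains an algebra with
these three properties.

\begin{Thm}\label{thm:assoc}
  Assume $(*)$.
  \begin{enumerate}
  \item There are a finite-dimensional Hopf algebra $B$ and a group $Z$
    of central group-like elements of $\DD(B)$ such that
    $\cC_0\simeq\Rep\bigl(\DD(B)/(z-1\mid z\in Z)\bigr)$.  The algebra
    $\HD(B^*)^Z$ is a simple haploid algebra in $\cC$, isomorphic to
    the even part of the regular object.
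  \item Every simple haploid algebra in $\cC$ is even.
  \item The following are equivalent\textup{:} $\Gamma$ has no anomalous
    elements\textup{;} the regular object admits the structure of a simple
    haploid algebra\textup{;} $\cC$ is tensor equivalent to the representation
    category of a Hopf algebra.
  \end{enumerate}
\end{Thm}

\subsubsection{Proof of \textup{(1)}}
Choose a bicharacter $b$ on $\Gamma_0$ as in~\bref{sec:setting}, and
let $\cY=\YD{\oC\Gamma_0}$.  The even part of $\cV$ is equivalent to
the full braided subcategory of $\cY$ on which each $g\in\Gamma_0$ acts
in degree $x$ by $b(g,x)$.  Thus $N$ is a Hopf algebra in $\cY$, and we
let $B=N\#\oC\Gamma_0$ be its bosonization.  By the theorem on
Yetter--Drinfeld modules over a bosonization~\cite{B}, there are tensor
equivalences
\begin{equation*}
  \Rep\DD(B)\simeq\YD{B}\simeq\YD{N}(\cY).
\end{equation*}
For $g\in\Gamma_0$ and $v$ of degree $x$, set
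$\zeta_g(v)=b(g,x)^{-1}g\cdot v$.  This is a tensor automorphism of the
identity functor of $\cY$, and it is trivial on $N$.  It therefore
commutes with the action and coaction of $N$, and defines a tensor
automorphism of the identity functor of $\Rep\DD(B)$.  In other words,
$\zeta_g$ is a central group-like element.  The group $Z=\{\zeta_g\}$
acts trivially on exactly the objects of $\cC_0$.  It remains to
apply~\bref{lemma:summand} with $U=H$.\hfill$\square$

\medskip

For (2), we compare ideals in $\cC$ with ideals in $\cV$.  The next
lemma adapts an argument familiar from actions of connected Hopf
algebras (cf.~\cite{Chin}).  The associator and braiding of $\cV$ act on
homogeneous tensors by nonzero scalars, so products of graded subspaces
of an algebra do not depend on the bracketing.

\begin{lemma}\label{lemma:nil}
  If $\cA$ is a simple algebra in $\cC$, then every proper ideal $I$ of
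  the underlying algebra in $\cV$ is nilpotent.
\end{lemma}

\begin{proof}
  Take homogeneous $a_1,\dots,a_{j+\ell}\in I$.  An element of $N$
  sends their product to a linear combination of the products
  $(h_1\act a_1)\cdots(h_{j+\ell}\act a_{j+\ell})$, where at most $\ell$
  of the $h_i$ have a positive degree and the others are equal to $1$.
  Hence $N\act I^{j+\ell}\subset I^j$.  Similarly, the coaction is
  multiplicative, $\delta(a)\in1\otimes a+N_{>0}\otimes\cA$, and
  $(N_{>0})^{\ell+1}=0$.  Hence
  $\delta(I^{j+\ell})\subset N\otimes I^j$.

  The subcomodule $W$ generated by $I^{2\ell+1}$ therefore lies in
  $I^{\ell+1}$, and $N\act W\subset I$.  By the Yetter--Drinfeld
  condition, $N\act W$ is a subobject in $\cC$.  So
  $\cA(N\act W)\cA$ is an ideal in $\cC$ contained in $I$, and it must
  be zero.  Thus $I^{2\ell+1}=0$.
\end{proof}

\subsubsection{Proof of \textup{(2)}}
Suppose that $\cA=\cA_0\oplus\cA_1$ is simple and haploid, with the odd
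part $\cA_1\neq0$.  The ideal $\cA_1\cA_1\oplus\cA_1$ is nonzero, so
$\cA_1\cA_1=\cA_0$.

We first show that $\cA_0$ is simple in $\cC$.  Let $I\neq0$ be an
ideal of $\cA_0$ in $\cC$ and set $I'=\cA_1I\cA_1$.  Then
$\cA_1I'\cA_1=I$, and hence $I'\neq0$.  The even part of $\cA I\cA=\cA$
is $I+I'$, so $I+I'=\cA_0$.  The ideal of $\cA$ generated by $I\cap I'$
has the even part $I\cap I'$, which is therefore $0$ or $\cA_0$.  In
the first case, the two components of the unit in $\cA_0=I\oplus I'$
are linearly independent morphisms $\mathbf{1}\to\cA$, which is
impossible.  Hence $I=\cA_0$.

We now consider right modules in $\cV$ and write
$M[x]=\oC_x\otimes M$.  We claim that any two simple $\cA_0$-modules
$T$ and $T'$ differ by such a shift.  The annihilator $I$ of $T$ is
nilpotent by~\bref{lemma:nil}, so it also annihilates $T'$.  Thus $T'$
is a quotient of a shift of $\cA_0/I$.  Acting on a homogeneous basis
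of $T$ embeds $\cA_0/I$ into a direct sum of shifts of $T$, and the
claim follows.

Next, we use the standard argument for strongly graded
rings~\cite{Dade}.  Every $\cA$-module $M$ is generated by its even
part $M_0$, because $M_1=M_1\cA_1\cA_1\subset M_0\cA_1$.  The
surjection $M_0\otimes_{\cA_0}\cA\to M$ is an isomorphism, since its
kernel has zero even part.  So $M$ is determined by $M_0$.  If $M$ is
simple, then so is $M_0$, because an $\cA_0$-submodule $T\subset M_0$
generates a submodule with the even part $T$.

Take a simple $\cA$-module $M$ and an anomalous $x$.  By the claim,
$(M[x])_0\cong M_0[y]$ for some $y$, and $y\in\Gamma_0$ because both
$(M[x])_0$ and $M_0$ are even.  Then $M[x]\cong M[y]$.  Hence
$M[w]\cong M$ for the anomalous element $w=x-y$.

Choose isomorphisms $f_\gamma:M[\gamma]\to M$ for
$\gamma\in\langle w\rangle$.  By Schur's lemma,
$f_\gamma\circ(\mathrm{id}\otimes f_{\gamma'})$ and
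$f_{\gamma+\gamma'}$ differ by a scalar.  Computing a threefold
composition in two ways shows that the associator on
$\langle w\rangle$ is the coboundary of this $2$-cochain or of its
inverse.  By~\bref{sec:setting}, $w$ is then not anomalous, a
contradiction.\hfill$\square$

\subsubsection{Proof of \textup{(3)}}
If there are no anomalous elements, then $\cC=\cC_0$, and (1) gives the
other two properties.  If $\cC\simeq\Rep K$ for a Hopf algebra $K$,
then $K^*$ with the regular action is a simple haploid algebra on the
regular object.  Finally, if $x$ is anomalous, then the
Yetter--Drinfeld module $N\otimes\oC_x$ induced from the trivial
comodule $\oC_x$ is odd.  The regular object then has a nonzero odd
part, and by~(2) it is not a simple haploid algebra.\hfill$\square$

\subsection{Simple Lie algebras}
Let $\mathfrak{g}$ be a simple Lie algebra with the weight lattice $P$.
We normalize the form so that the long roots have the norm $2$.  The
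coroot lattice $Q^\vee$ is then spanned by the long roots, and $P$ is
its dual.  For $s\in\mathbb{Q}$, we set
\begin{equation*}
  \sq(\lambda)=e^{i\pi s(\lambda,\lambda)},\qquad
  \Gamma=P\big/\{\lambda\mid\sq(\lambda+\mu)=\sq(\mu)
  \text{ for all }\mu\in P\}.
\end{equation*}
We let $N$ be any Hopf algebra as in~\bref{sec:setting} whose degrees
lie in the image of the root lattice.  The main example is the positive
part of the small quantum group.  The $(p,1)$-type models correspond to
$s=1/p$, for which $\Gamma=P/pQ^\vee$ is the discriminant group of the
lattice $\sqrt{p}\,Q^\vee$.

Let $v$ be the $2$-adic valuation, and let $2^a$ be the exponent of the
$2$-part of $P/Q^\vee$.

\begin{prop}\label{prop:types}
  Assumption $(*)$ holds for all $\mathfrak{g}$ and $s$.  There are no
  anomalous elements if and only if $v(s)\geq a$ or $\mathfrak{g}$ is
  of one of the types
  \begin{equation}\label{list}
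    A_{2n},\quad B_{4n},\quad D_{4n},\quad E_6,\quad E_8,\quad F_4,
    \quad G_2.
  \end{equation}
  For $s=1/p$, there are none if and only if $\mathfrak{g}$ is
  in~\eqref{list}.
\end{prop}

The proof is given in Appendix~\ref{app:lattice}.  Together
with~\bref{thm:assoc}, it yields the statement in the Introduction.

\subsubsection{The triplet algebra}
Let $\mathfrak{g}=s\ell(2)$, $s=1/p$ with $p\geq2$, and
$N=\oC[E]/(E^p)$, with $E$ of the degree of the simple root.  Then
$\cC$ is equivalent to the category of modules of the triplet algebra
$\mathscr{W}(p)$~\cite{GN,CLR}.  Here, $\Gamma=\oZ_{2p}$, and the
anomalous elements are the odd residues.  Hence, \textit{for every $p$,
  the regular object in $\Rep\mathscr{W}(p)$ admits no structure of a
  simple haploid algebra}.  The $2p^3$-dimensional algebra $\Hres$
therefore has no counterpart with the same properties in that category.

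The even part of the regular object does have such a structure.
In~\bref{thm:assoc}(1), $\dim B=p^2$ and $Z$ is cyclic of order $p$.
By~\bref{thm:trunc}, the resulting algebra is
$\Mat_p(\oC[\lambda]/(\lambda^p-1))$, of dimension $p^3$.
By~\bref{thm:assoc}(2), it cannot be enlarged to a simple haploid
algebra by adding odd modules.

\section{Conclusion}
The Heisenberg double is a module algebra over the Drinfeld double for
all Hopf pairings.  In finite dimensions, it accompanies a subquotient
of the double exactly under the conditions in~\bref{prop:gauge}
and~\bref{thm:trunc}.  In the braided categories of the
Kazhdan--Lusztig duality, the only obstruction is the presence of
anomalous weights.

Several questions are not settled here.  The coaction in~\cite{S-YD}
involves $S^{-1}$ when written in our generators, and we do not claim
the Yetter--Drinfeld structure for nonbijective antipodes.  Assumption
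$(*)$ can fail for lattices smaller than $P$, and our argument does not
decide those cases.  For $\mathfrak{g}\neq s\ell(2)$,
Theorem~\bref{thm:assoc} applies to vertex algebra modules only through
the conjectural equivalence with $\cC$ (see~\cite{CLR}).  Finally, we
have constructed algebras in tensor categories, and their realization
by fields, as envisaged in~\cite{S-H}, remains to be found.

\appendix

\section{Drinfeld double}\label{app:double}
Given a Hopf pairing of $A$ and $B$, the form
$(\bar\mu,m)\mapsto\eval{S(\mu)}{m}$ is a skew pairing of the
bialgebras $A^{\mathrm{op}}$ and $B$, with the convolution inverse
$\eval{\mu}{m}$.  By the construction of Doi and Takeuchi~\cite{DT},
the coalgebra $A^{\mathrm{op}}\otimes B$ is then a bialgebra in which
$A^{\mathrm{op}}$ and $B$ are subbialgebras and
\begin{equation*}
  m\bar\mu=\eval{S(\mu')}{m'}\eval{\mu'''}{m'''}\,\bar\mu''m''.
\end{equation*}
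This relation is equivalent to~\eqref{D-rel}, and the bialgebra is
$\DD(A,B)$.

If the antipodes are bijective, then $\bar\mu m\mapsto S(\mu)\otimes m$
identifies $\DD(A,B)$ with the double in the conventions
of~\cite{S-H}.  The latter is the coalgebra $A^{\mathrm{cop}}\otimes B$
with the product
\begin{equation}\label{in-double}
  (\mu\otimes m)(\nu\otimes n)
  =\mu\,\bigl(m'\rightharpoonup\nu\leftharpoonup S^{-1}(m''')\bigr)
  \otimes m''n,
\end{equation}
where $m\rightharpoonup\nu=\nu'\eval{\nu''}{m}$ and
$\nu\leftharpoonup m=\eval{\nu'}{m}\nu''$.  For a finite-dimensional
$B$ and $A=B^*$, this is $\DD(B)$, with
$R=\sum_I(\varepsilon\otimes e_I)\otimes(e^I\otimes1)$.

\section{Anomalous weights}\label{app:lattice}
We prove~\bref{prop:types}.  The order $m$ of $\lambda\in P$ in
$\Gamma$ is the least positive integer such that
$ms(\lambda,P)\subset\oZ$ and $m^2s(\lambda,\lambda)\in2\oZ$.  The
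weight $\lambda$ is anomalous if and only if $ms(\lambda,\lambda)$ is
odd.  This is equivalent to the two conditions
\begin{equation}\label{two-cond}
  v\bigl((\lambda,\lambda)\bigr)\leq v\bigl((\lambda,\mu)\bigr)
  \ \text{ for all }\mu\in P,\qquad
  v\bigl(s(\lambda,\lambda)\bigr)<0.
\end{equation}
Indeed, if $ms(\lambda,\lambda)$ is odd, then the first requirement on
$m$ gives the first condition, and the second forces $m$ to be even.
Conversely, under~\eqref{two-cond}, the $2$-adic part of the first
requirement is $v(m)\geq-v(s(\lambda,\lambda))\geq1$, and it implies
the $2$-adic part of the second.  Thus $v(ms(\lambda,\lambda))=0$.

The lattice $Q^\vee$ is the root lattice of $\mathfrak{g}$ in the
simply laced cases.  For $B_n$, $C_n$, $F_4$, and $G_2$, it is $D_n$,
$A_1^{\oplus n}$, $D_4$, and $A_2$, respectively.  In every case, the
$2$-part of $P/Q^\vee$ is a direct sum of copies of $\oZ/2^a\oZ$.  The
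Jordan splitting of the even lattice $Q^\vee$ over the $2$-adic
integers~\cite[\S91]{OM} therefore has at most two components.  Dually,
the $2$-adic completion of $P$ is an orthogonal sum $P'\oplus P''$,
where $P'$ is even unimodular and $2^a(\;,\;)$ is unimodular on $P''$.
If $a=0$, then $P''=0$.

Write a nonzero $\lambda$ as $2^i\lambda'+2^j\lambda''$, with primitive
$\lambda'\in P'$ and $\lambda''\in P''$, allowing $i$ or $j$ to be
infinite.  The minimum of $v((\lambda,\mu))$ over $\mu$ is
$\min(i,j-a)$.  The two summands of $(\lambda,\lambda)$ have valuations
at least $2i+1$ and $2j-a$.  So the first condition
in~\eqref{two-cond} holds if and only if $j=0$ and
$v((\lambda'',\lambda''))=-a$, that is, if and only if
\begin{equation*}
  \theta(\lambda)=2^a(\lambda,\lambda)\bmod2
\end{equation*}
is nonzero.  The second condition then reads $v(s)<a$.

The map $\theta:P\to\oZ/2\oZ$ is a homomorphism, because $2^a(P,P)$
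consists of $2$-adic integers.  It is zero if $a=0$.  If $a\geq1$, it
vanishes on the roots, whose norms are $2$-adic integers.  This
proves~$(*)$.

It remains to find when $\theta\neq0$.  For $Q^\vee=A_n$, the group
$P/Q^\vee$ is cyclic of order $n+1$ and the first fundamental weight has
the norm $n/(n+1)$, so $\theta\neq0$ exactly for odd $n$.  For
$Q^\vee=D_n$, the norms are congruent to $0$ or $n/4$ modulo $\oZ$, with
$a=2$ for odd $n$ and $a=1$ for even $n$.  So $\theta\neq0$ exactly if
$4\nmid n$.  For $A_1^{\oplus n}$ and $E_7$, we have $a=1$ and there are
weights of norm $1/2$ and $3/2$, respectively, so $\theta\neq0$.  For
$E_6$ and $E_8$, we have $a=0$.  Hence $\theta=0$ precisely for the
types in~\eqref{list}.  For all other types, $a\geq1>v(1/p)$, which
gives the last assertion.\hfill$\square$

\end{document}
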